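\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,22cm},top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\begin{document}

\title{Fully Nonlinear Path-dependent PDE and Feynman--Kac Formula:\\ a Sharp Condition for Classical Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness of classical solutions, in Dupire's sense, for uniformly parabolic path-dependent PDE whose data need not be differentiable. The result covers convex fully nonlinear equations and semilinear systems, both with path-dependent principal part. The main assumption is a Dini condition on the effect of changing the path by $r$ during a time $r^2$, and it is sharp. All data that are $\alpha$-H\"older for the $L^p$ norm of the path give classical solutions if and only if $\alpha(1+2/p)>2$. We also obtain exact criteria for general moduli of continuity and for data that are Lipschitz in $L^1(\mu)$. In the fully nonlinear case, smoothness of the data cannot replace the Dini condition.
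\end{abstract}

\section{Introduction}

Pardoux and Peng \cite{PP90} solved backward stochastic differential equations (BSDE) with Lipschitz generators. In the Markovian case their solutions represent those of semilinear parabolic systems \cite{P91,PP92}; this is the nonlinear Feynman--Kac formula. Peng \cite{P10} proposed to read a general BSDE as a PDE whose variable is a path, and the calculus of Dupire \cite{Dup} and Cont and Fourni\'e \cite{CF} gives a meaning to such an equation.

Peng and Wang \cite{PW} carried out this program for
\begin{equation}
-dY(s)=f(B_s,Y(s),Z(s))\,ds-Z(s)\,dB(s),\qquad Y(T)=\Phi(B_T),\tag{BSDE}
\end{equation}
where $B_s$ is the path of a Brownian motion up to time $s$. They proved that $Y(s)=u(B_s)$, where $u$ is the unique classical solution of
\begin{equation}
D_tu+F(\gamma_t,u,D_xu,D_{xx}u)=0\quad(t<T),\qquad u(\gamma_T)=\Phi(\gamma_T),\tag{PDE}
\end{equation}
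with $F=\frac12\tr D_{xx}u+f(\gamma_t,u,D_xu)$. They assume that $\Phi$ and $f$ have two Lipschitz derivatives in the path, which are also Lipschitz in the time at which the path is perturbed.

The later theorems of Ji and Yang \cite{JY}, Flandoli and Zanco \cite{FZ} and Tang and Zhang \cite{TZ} allow path-dependent forward equations. They concern linear or semilinear equations, and they too obtain the derivatives of $u$ from those of the data. Nonsmooth data and fully nonlinear equations have been treated through viscosity or Sobolev solutions \cite{EKTZ,ETZ,CR,PS}. Bouchard, Loeper and Tan \cite{BLT} obtained a H\"older continuous first derivative $D_xu$ for certain fully nonlinear equations with $C^{1+\alpha}$ data. They left open whether uniform ellipticity can regularize the solution. Bouchard and Tan \cite{BT} proved such an effect for linear equations in dimension one that see the past through a single integral $\int\gamma\,dA$.

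In this paper we answer the question for general dependence on the path. We allow $F$ to be any uniformly elliptic operator that is convex or concave in $D_{xx}u$, or the operator of a semilinear system. Suppose that the data are H\"older continuous for the uniform norm, and that they change by at most $\kappa(r)$ when the past of the path is moved by at most $r$ on an interval of length $r^2$. We show that (PDE) has a unique classical solution if
\begin{equation}\label{dini}
\int_0^1\frac{\kappa(r)}{r^3}\,dr<\infty .
\end{equation}
The precise assumptions are (H1)--(H3) in Section 3, where $\kappa$ may also depend on time. The hypotheses of \cite{PW} give $\kappa(r)=Cr^3$, so all their higher differentiability assumptions can be dropped. The result applies, for instance, to $\Phi=\varphi(\gamma(T),\int_0^Tg(\gamma(s))ds)$ with $\varphi$ Lipschitz and $g$ H\"older, and to Bellman equations whose controlled volatility depends on the path in the same way. To our knowledge it is the first Evans--Krylov theorem for path-dependent equations.

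The condition is sharp already for the heat equation. Data with a concave modulus of continuity $\varpi$ for the $L^p$ norm always give classical solutions if and only if $\kappa(r)=\varpi(r^{1+2/p})$ satisfies \eqref{dini}. Thus Lipschitz continuity in $L^p$ suffices exactly when $p<2$, and H\"older continuity in $L^1$ suffices exactly when the exponent exceeds $2/3$. The last exponent is familiar from the Schauder theory of Kolmogorov operators \cite{CHM}. Lipschitz continuity in $L^1(\mu)$ suffices if and only if $\int_{[t,T)}(s-t)^{-1/2}\mu(ds)$ is finite and continuous in $t<T$.

As in \cite{PW,BLT}, we approximate the equation by sampling the path on a grid. We then postpone the sampling during a time $r^2$. This makes the equation Markovian on a cylinder of size $r$, at a cost of order $\kappa(r)$. Caffarelli's iteration \cite{Caf}, in its Dini form \cite{Kov}, turns these approximations into a bound for the Hessian. The cost itself involves the Hessian, but only through its integral in time, so Gronwall's inequality closes the estimate.

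Section 2 collects the tools from stochastic calculus and parabolic theory. Section 3 contains the estimates for the sampled equations and their limit. The main results are in Section 4: uniqueness and existence in Theorems \ref{unique} and \ref{main}, and sharpness in Theorems \ref{sharpLp} and \ref{sharpmu}.

Our necessity statements concern classes of data. Particular data that violate (H3) may still give classical solutions, as happens for some of the linear and semilinear equations in \cite{TZ,BT}. Example \ref{Gex} shows that in the fully nonlinear case even a polynomial $\Phi$ may fail to do so.

\section{Preliminaries}

Throughout, $\lambda,\beta\in(0,1]$, $L\ge1$ and $k\ge0$ are fixed. Unless stated otherwise, $C$ depends only on these numbers, on the dimensions $d,m$, on $T$ and, from Section 3 on, on the function $\kappa$.

\subsection{Functional It\^o's formula}

We keep the notation of \cite{Dup,PW}. Let $\Lambda_t$ be the space of c\`adl\`ag paths $\gamma_t=(\gamma(q))_{0\le q\le t}$ in $\R^d$, with the uniform norm $\|\gamma_t\|$. Put $\Lambda=\bigcup_{t\le T}\Lambda_t$ and $\Lambda^\circ=\bigcup_{t<T}\Lambda_t$. For $x\in\R^d$ and $s\ge t$ let
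\[
\gamma_t^x=\gamma_t+x1_{\{t\}},\qquad \gamma_{t,s}=(\gamma(q\wedge t))_{0\le q\le s},\qquad
d_\infty(\gamma_t,\bar\gamma_{\bar t})=\|\gamma_{t,T}-\bar\gamma_{\bar t,T}\|+|t-\bar t| .
\]
For $u:\Lambda\to\R^m$, the vertical derivatives $D_xu(\gamma_t)$ and $D_{xx}u(\gamma_t)$ are the gradient and Hessian of $x\mapsto u(\gamma_t^x)$ at $0$. The horizontal derivative $D_tu(\gamma_t)$ is the right derivative of $s\mapsto u(\gamma_{t,s})$ at $t$. We write $Ju=(u,D_xu,D_{xx}u)$, also for functions of $(s,x)$. It takes values in the space $\mathbb J=\R^m\times\R^{m\times d}\times\mathbb S(d)^m$ of triples $\xi=(y,z,\Gamma)$. Set
\[
|\xi|_r=r^{-2}|y|+r^{-1}|z|+|\Gamma|,\qquad |\xi|=|\xi|_1 .
\]
The expressions $\tr(a\Gamma)$ and $\Gamma[x]=\langle\Gamma x,x\rangle$ are taken componentwise.

\begin{definition}
$\mathbb C^{1,2}_e(\Lambda)$ is the set of continuous $u:\Lambda\to\R^m$ such that $|u(\gamma_t)|\le ce^{c\|\gamma_t\|}$ for some $c$, and $D_tu,D_xu,D_{xx}u$ exist and are continuous on $\Lambda^\circ$. A \emph{classical solution} is a solution of (PDE) in this class.
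\end{definition}

Let $X$ be the canonical process on $\Omega_t=\{\omega\in C([t,T];\R^d):\omega(t)=0\}$. Let $\mathcal P_t$ be the set of laws under which $X$ is a martingale with $\lambda\Id\le d\langle X\rangle/ds\le\lambda^{-1}\Id$. Write $X^*(s)=\sup_{[t,s]}|X|$, let $\osc_hX$ be the modulus of continuity of $X$, and let $\|\cdot\|_p$ be the norm of $L^p(\PP)$. Uniformly in $\PP\in\mathcal P_t$,
\begin{equation}\label{mom}
\E e^{cX^*(T)}\le C_c\ \ (c>0),\qquad \|X^*(s)\|_4\le C\sqrt{s-t},\qquad \lim_{h\to0}\|\osc_hX\|_4=0 .
\end{equation}
Put $X^{\gamma_t}(q)=\gamma(q\wedge t)+X(q\vee t)$. Under Wiener measure we write $B^{\gamma_t}$ instead.

\begin{theorem}[\cite{Dup,CF}; see also \cite{CR}]\label{ito}
If $u\in\mathbb C_e^{1,2}(\Lambda)$ and $\PP\in\mathcal P_t$, then on $[t,T)$
\[
du(X_s^{\gamma_t})=D_tu(X_s^{\gamma_t})\,ds+D_xu(X_s^{\gamma_t})\,dX(s)+\tfrac12\tr\big(D_{xx}u(X_s^{\gamma_t})\,d\langle X\rangle(s)\big).
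\]
\end{theorem}

\subsection{An estimate for backward equations}

A map $G:\mathbb J\to\R^m$ satisfies condition (S) if
\[
|G(y,z,\Gamma)-G(\bar y,\bar z,\Gamma)|\le L(|y-\bar y|+|z-\bar z|)
\]
and one of the following holds.
\begin{itemize}
\item[(a)] $m=1$, $G$ is convex in $\Gamma$, and $\frac\lambda2\tr\Gamma'\le G(y,z,\Gamma+\Gamma')-G(y,z,\Gamma)\le\frac1{2\lambda}\tr\Gamma'$ for $\Gamma'\ge0$.
\item[(b)] $G(y,z,\Gamma)=\frac12\tr(a\Gamma)+G(y,z,0)$ for a symmetric matrix $\lambda\Id\le a\le\lambda^{-1}\Id$.
\end{itemize}
One of the two cases is fixed throughout. Concave equations reduce to (a) on replacing $u$ by $-u$. We write $G^\circ(y,z,\Gamma)=G(y,z,\Gamma)-G(y,z,0)$.

\begin{definition}
Let $\xi=(Y,Z,\Gamma)$ and $b$ be progressively measurable on $[t,t']\times\Omega_t$. We call $\xi$ an \emph{It\^o triple with generator $b$} if the following hold. The process $Y$ has continuous paths and $|Y|\le ce^{cX^*(T)}$ for some $c$. The interval $[t,t')$ is a finite union of intervals $[s_i,s_{i+1})$, on each of which $\xi$ and $b$ are continuous in $(s,\omega)$ and
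\[
dY=-b\,ds+Z\,dX+\tfrac12\tr(\Gamma\,d\langle X\rangle)\quad\text{under every }\PP\in\mathcal P_t .
\]
\end{definition}

\begin{lemma}\label{bsde}
Let $G(s,\omega,\cdot)$ satisfy {\rm(S)}, be progressively measurable, and be jointly continuous on each interval of such a partition. Let $\xi$ and $\bar\xi$ be It\^o triples with generators $G(\xi)+R$ and $G(\bar\xi)$. Then
\[
|Y(t)-\bar Y(t)|\le C\sup_{\PP\in\mathcal P_t}\Big(\|Y(t')-\bar Y(t')\|_2+\int_t^{t'}\|R(s)\|_2\,ds\Big).
\]
\end{lemma}

\begin{proof}
Write $(\hat Y,\hat Z,\hat\Gamma)=\xi-\bar\xi$ and fix $\eps>0$. In case (b) let $a$ be the matrix in (S). In case (a) let $G_\eps$ be the mollification of $G$ in $\Gamma$ at scale $\eps$, and put $a=2\int_0^1\partial_\Gamma G_\eps(Y,Z,\bar\Gamma+\sigma\hat\Gamma)\,d\sigma$. In both cases $\lambda\Id\le a\le\lambda^{-1}\Id$, and $a$ is progressively measurable and continuous in $\omega$ for each $s$. For such a coefficient the martingale problem has a solution \cite[Section 6.1]{SV}: there is $\PP\in\mathcal P_t$ with $d\langle X\rangle=a\,ds$ on $[t,t')$. Under $\PP$,
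\[
d\hat Y=\Theta\,ds+\hat Z\,dX,\qquad |\Theta|\le L(|\hat Y|+|\hat Z|)+|R|+C\eps .
\]
With $c=2L+L^2/\lambda$, It\^o's formula shows that the drift of $e^{cs}|\hat Y|^2$ is at least $-2e^{cs}|\hat Y|(|R|+C\eps)$. Localize on each interval of the partition, and remove the localization by dominated convergence and the continuity of $\hat Y$. This gives
\[
\|\hat Y(s)\|_2^2\le C\|\hat Y(t')\|_2^2+C\int_s^{t'}\|\hat Y(q)\|_2\,(\|R(q)\|_2+\eps)\,dq .
\]
Take the supremum over $s$, apply Young's inequality, and let $\eps\to0$.
\end{proof}

\subsection{Parabolic equations}

Let $Q_r(t,x_0)=[t,t+r^2)\times\{|x-x_0|<r\}$, with $r\le1$. We consider
\begin{equation}\label{markov}
\partial_sw+H(s,x,Jw)=0 .
\end{equation}
We say that $H$ is of class $\mathcal H(K)$ on a cylinder if it is continuous, each $H(s,x,\cdot)$ satisfies (S), $|H(s,x,0)|\le K$, and
\begin{align*}
|H(s,x,\xi)-H(s,\bar x,\xi)|&\le(K+L|\xi|)\,|x-\bar x|^\beta,\\
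|H^\circ(s,x,\xi)-H^\circ(\bar s,x,\xi)|&\le(K+L|\xi|)\,|s-\bar s|^{\beta/2}.
\end{align*}
A weak solution is a continuous viscosity solution in case (a). In case (b) it is an a.e.\ solution that belongs to $W^{1,2}_{p,\mathrm{loc}}$ for all $p<\infty$. H\"older norms refer to the parabolic distance. We use three known results.

\begin{itemize}
\item[(R1)] If $H\in\mathcal H(1)$ on $Q_1$ and $|w|\le1$ is a weak solution, then $w$ and $D_xw$ are bounded by $C$ in $C^{\theta_1}(Q_{3/4})$, for some $\theta_1\in(0,\beta]$. See \cite{Wang,CKS} for (a) and the $W^{1,2}_p$ estimates of \cite{LSU} for (b).
\item[(R2)] Let $\hat H(s,x,\Gamma)$ be continuous and satisfy (a), with $\hat H(0,0,0)=0$ and
\[
|\hat H(s,x,\Gamma)-\hat H(0,0,\Gamma)|\le M(1+|\Gamma|)(|x|+\sqrt s)^{\theta_1}.
\]
Let $|\hat w|\le M$ be a viscosity solution of $\partial_s\hat w+\hat H(s,x,D_{xx}\hat w)=0$ in $Q_{1/4}(0,0)$. Then there is $(y,z,\Gamma)$, bounded by $C_M$, such that in this cylinder
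\[
|\hat w(s,x)-y-zx-\tfrac12\Gamma[x]+s\hat H(0,0,\Gamma)|\le C_M(|x|+\sqrt s)^{2+\theta}.
\]
Here $\theta\in(0,\theta_1]$ depends only on $d,\lambda,\theta_1$. This is Wang's pointwise estimate \cite{Wang}, combined with the theorem of Evans and Krylov \cite{Ev,Kr}.
\item[(R3)] Let $O$ be a ball, $H\in\mathcal H(K)$ on $[t,t']\times\bar O$, and $g$ smooth. Then \eqref{markov} has a weak solution, continuous on $[t,t']\times\bar O$, that equals $g(x)$ when $s=t'$ or $x\in\partial O$. See \cite{CKLS} for (a). In case (b) this follows from the linear theory of \cite{LSU} by the contraction principle.
\end{itemize}

Since $H(s,x,y,z,0)$ is only continuous in $s$, we use the following substitute for Taylor polynomials. Given the vertex $(t,x_0)$ and $\xi=(y,z,\Gamma)$, let
\begin{equation}\label{poly}
P_\xi(s,x)=\psi(s)+z(x-x_0)+\tfrac12\Gamma[x-x_0],\qquad \psi'(s)=-H(s,x_0,\psi(s),z,\Gamma),\quad\psi(t)=y .
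\end{equation}
By Gronwall's inequality, on $Q_r(t,x_0)$,
\begin{equation}\label{polyb}
|JP_\xi|+|\psi'|\le C(K+|\xi|),\qquad |P_\xi-P_{\bar\xi}|\le Cr^2|\xi-\bar\xi|_r .
\end{equation}

\begin{lemma}\label{interior}
Let $H\in\mathcal H(K)$ on $Q_r=Q_r(t,x_0)$, and let $w$ be a bounded weak solution. Then $w$ is of class $C^{1,2}$, and the $C^\theta(Q_{r/2})$ norm of $Jw$ is bounded in terms of $r$, $K$ and $\sup|w|$. Moreover, let $\xi\in\mathbb J$, $\xi'=Jw(t,x_0)$ and
\[
E=r^{-2}\sup_{Q_r}|w-P_\xi|+r^\beta(K+|\xi|).
\]
Then, for a constant $C_0$ and all $0<\ell\le1/4$,
\begin{equation}\label{flat}
|\xi'-\xi|_r\le C_0E,\qquad \sup_{Q_{\ell r}}|w-P_{\xi'}|\le C_0E\,\ell^{2+\theta}r^2 .
\end{equation}
\end{lemma}

\begin{proof}
First let $Q_r=Q_1(0,0)$ and $M=\sup|w|+K$. We claim that for some $\xi'$
\begin{equation}\label{unit}
|\xi'|\le CM,\qquad |w-P_{\xi'}|\le CM(|x|+\sqrt s)^{2+\theta}\quad\text{in }Q_{1/4}.
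\end{equation}
Replacing $w$ by $w/M$ and $H(\xi)$ by $H(M\xi)/M$, we may take $M=1$. Put $\phi(s)=H(s,0,w(s,0),D_xw(s,0),0)$. Each component of $\hat w=w+\int_0^s\phi$ is a viscosity solution for the corresponding component of
\[
\hat H(s,x,\Gamma)=H(s,x,w(s,x),D_xw(s,x),\Gamma)-\phi(s).
\]
We have $\hat H(s,0,\Gamma)=H^\circ(s,0,w(s,0),D_xw(s,0),\Gamma)$, so (R1) shows that (R2) applies. It gives $\xi'=(y,z,\Gamma)$, with $y=w(0,0)$ and $z=D_xw(0,0)$, such that
\[
w(s,x)=y-\int_0^s\big(\phi(q)+H^\circ(0,0,\xi')\big)dq+zx+\tfrac12\Gamma[x]+O\big((|x|+\sqrt s)^{2+\theta}\big).
\]
The integrand equals $H(q,0,\psi(q),z,\Gamma)+O(q^{\theta_1/2})$, which proves \eqref{unit}.

The same argument applies at every point of $Q_{1/2}$. Take two points at parabolic distance $\sigma$, and compare their expansions at the later of the two times, on a ball of radius $\sigma$. The two quadratic polynomials in $x$ differ there by $O(\sigma^{2+\theta})$. Hence $\xi'$ is a $\theta$-H\"older function of the point and equals $Jw$. The right time derivative of $w$ is $-H(s,x,Jw)$, which is continuous, so $w\in C^{1,2}$.

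In general, write $(s',x')=(t+r^2s,x_0+rx)$ and $\tilde w(s,x)=r^{-2}(w-P_\xi)(s',x')$. Then $\tilde w$ solves \eqref{markov} in $Q_1(0,0)$ with
\[
\tilde H(s,x,y,z,\Gamma)=H\big(s',x',JP_\xi(s',x')+(r^2y,rz,\Gamma)\big)-H\big(s',x_0,JP_\xi(s',x_0)\big).
\]
Here $\tilde H^\circ$ is a difference of two values of $H^\circ$. By \eqref{polyb}, $\tilde H$ is therefore of class $\mathcal H(Cr^\beta(K+|\xi|))$, with $2L$ in place of $L$. If $\tilde P$ is the function \eqref{poly} for $\tilde H$ and $(\tilde y,\tilde z,\tilde\Gamma)$, adding the two ordinary differential equations gives
\[
P_\xi(s',x')+r^2\tilde P(s,x)=P_{\xi+(r^2\tilde y,r\tilde z,\tilde\Gamma)}(s',x').
\]
So \eqref{flat} is \eqref{unit} for $\tilde w$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $t'-t\le1$, and let $K:\R^d\to(0,\infty)$ satisfy $K(x)\le e^{k|x-\bar x|}K(\bar x)$. Assume that, for every $x_0$, $H\in\mathcal H(K(x_0))$ on $[t,t']\times\{|x-x_0|\le1\}$. Assume also that $|g(x)|\le K(x)$, and $|g(x)-g(\bar x)|\le K(x)|x-\bar x|^\beta$ for $|x-\bar x|\le1$. Then \eqref{markov} has a $C^{1,2}$ solution on $[t,t')\times\R^d$ with
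\begin{equation}\label{cauchyb}
|w(s,x)-g(x)|\le CK(x)(t'-s)^{\beta/2},\qquad |Jw(s,x)|\le CK(x)(t'-s)^{\beta/2-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_n\to g$ be mollifications of $g$; they satisfy the same bounds with $CK$. Let $w_n$ be given by (R3) for $g_n$ on $\{|x|<n\}$. It is $C^{1,2}$ inside by Lemma \ref{interior}. By (S), $H^\circ(s,x,Jw_n)=\frac12\tr(aD_{xx}w_n)$ for some $\lambda\Id\le a(s,x)\le\lambda^{-1}\Id$. Fix $x_0$ and $r\in(0,1]$. Then $\zeta=|w_n-g_n(x_0)|^2$ satisfies
\[
\partial_s\zeta+\tfrac12\tr(aD_{xx}\zeta)\ge-C\zeta-C\big(K(x)+K(x_0)\big)^2,
\]
because the term $\lambda|D_xw_n|^2$ absorbs the gradient. Put
\[
V=C_1K(x_0)^2r^{2\beta}\exp\Big(C_2\frac{t'-s}{r^2}+(2k+2)\sqrt{1+|x-x_0|^2/r^2}\Big).
\]
Then $V\ge C_1K(x_0)^2e^{2k|x-x_0|}\max(r,|x-x_0|)^{2\beta}$ and $\partial_sV+\frac12\tr(aD_{xx}V)\le(C-C_2)r^{-2}V$. For large $C_1,C_2$, the function $V$ is a supersolution and dominates $\zeta$ on the parabolic boundary. Thus $\zeta\le V$. Taking $x=x_0$ and $r^2=t'-s$ gives the first bound in \eqref{cauchyb} for $w_n$. The second follows from \eqref{flat} on $Q_r(s,x_0)$ with $\xi=(g_n(x_0),0,0)$, when $|x_0|<n-1$. By Lemma \ref{interior}, a subsequence of $Jw_n$ converges locally uniformly, and the limit is the required solution.
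\end{proof}

\section{Properties of the sampled equations}

Let $F:\Lambda\times\mathbb J\to\R^m$ and $\Phi:\Lambda_T\to\R^m$ be given, and put $W(\gamma_t)=e^{k\|\gamma_t\|}$. For $\gamma_s,\bar\gamma_s\in\Lambda_s$ write $\bar W=W(\gamma_s)\vee W(\bar\gamma_s)$. Let $\rho(\gamma_s,\bar\gamma_s)$ be the smallest $\rho\ge0$ such that
\[
|F(\gamma_s,\xi)-F(\bar\gamma_s,\xi)|\le\rho\,(\bar W+|\xi|)\ \text{ for all }\xi,\qquad
|\Phi(\gamma_s)-\Phi(\bar\gamma_s)|\le\rho\,\bar W\ \text{ if }s=T .
\]
Our assumptions are the following.

\medskip\noindent\textbf{(H1)} $F$ is continuous, each $F(\gamma_t,\cdot)$ satisfies (S), $|F(\cdot,0)|\le LW$ and $|\Phi|\le LW$.

\medskip\noindent\textbf{(H2)} $\rho(\gamma_s,\bar\gamma_s)\le L\|\gamma_s-\bar\gamma_s\|^\beta$, and for $t\le s$
\begin{equation}\label{time}
|F^\circ(\gamma_{t,s},\xi)-F^\circ(\gamma_t,\xi)|\le L(W(\gamma_t)+|\xi|)(s-t)^{\beta/2}.
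\end{equation}

\noindent\textbf{(H3)} There is a Borel function $\kappa:[0,T)\times(0,1]\to[0,\infty)$, nondecreasing in its second variable, such that $\rho(\gamma_s,\bar\gamma_s)\le\kappa(t,r)$ whenever $\|\gamma_s-\bar\gamma_s\|\le r$ and the two paths agree outside $[t,t+r^2)\cap[0,s)$. The function $\delta(t,\eps)=\int_0^\eps\kappa(t,r)r^{-3}dr$ satisfies
\[
\int_0^T\delta(t,1)\,dt<\infty,\qquad \delta^*(t,\eps):=\sup_{t'\le t}\delta(t',\eps)\longrightarrow0\quad\text{as }\eps\to0,\text{ for each }t<T .
\]

If $\kappa$ does not depend on $t$, the last line is just \eqref{dini}. Condition \eqref{time} is empty for the equation of \cite{PW}, where $F^\circ=\frac12\tr\Gamma$. Since (H1) gives $\rho\le C$, the first part of (H2) only concerns nearby paths.

In this section (H1)--(H3) are in force. By parabolic scaling we take $T\le1$. By (H2) we may assume $\kappa(t,r)\le Lr^\beta$, and we set $\kappa(t,r)=\kappa(0,r)$ for $t<0$. If $\gamma_s$ and $\bar\gamma_s$ agree outside a finite union of sets $[s_i,s_i+r^2)\cap[0,s)$, then
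\begin{equation}\label{chain}
\rho(\gamma_s,\bar\gamma_s)\le\Big(1+\frac{\|\gamma_s-\bar\gamma_s\|}r\Big)\sum_i\kappa(s_i,r).
\end{equation}
Indeed, change one interval at a time, in steps of size at most $r$. The intermediate paths are pointwise convex combinations of the two given ones, so their weights do not exceed $\bar W$.

\subsection{Construction and stability}

A \emph{sampling map} is a nondecreasing right-continuous map $\tau:[0,T]\to(0,T]$ with finitely many values and $\tau(q)\ge q$. We write $\gamma_s\circ\tau\in\Lambda_s$ for the path $q\mapsto\gamma(\tau(q)\wedge s)$. It ends at $\gamma(s)$.

Let $t_1<\dots<t_\nu=T$ be the values of $\tau$, and $t_0=0$. For $s\in[t_j,t_{j+1}]$ and $\bx=(x_1,\dots,x_j)$, let $\pi_j(s,\bx,x)\in\Lambda_s$ equal $x_i$ on $\{\tau=t_i\}$ for $i\le j$, and $x$ elsewhere. Then $\gamma_s\circ\tau=\pi_j(s,\bx,\gamma(s))$ with $x_i=\gamma(t_i)$. Put $W(\bx,x)=\exp(k\max(|x_1|,\dots,|x_j|,|x|))$. For $j=\nu-1,\dots,0$ consider
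\begin{equation}\label{sampled}
\partial_sv_j+F(\pi_j(s,\bx,x),Jv_j)=0\quad\text{on }[t_j,t_{j+1})\times\R^d .
\end{equation}
Here $\bx$ is a parameter and $J$ acts on $x$. The terminal values are
\[
v_{\nu-1}(T,x;\bx)=\Phi(\pi_{\nu-1}(T,\bx,x)),\qquad v_j(t_{j+1},x;\bx)=v_{j+1}(t_{j+1},x;\bx,x).
\]

\begin{lemma}\label{constr}
These problems have solutions such that $v_j$ is continuous in $(s,x,\bx)$, so is $Jv_j$ for $s<t_{j+1}$, and
\[
|v_j|\le C_\tau W(\bx,x),\qquad |Jv_j|\le C_\tau W(\bx,x)(t_{j+1}-s)^{\beta/2-1},
\]
where $C_\tau$ may depend on $\tau$.
\end{lemma}

\begin{proof}
Suppose that the terminal value of $v_j$ is bounded by $C_\tau W(\bx,x)$ and is $\beta$-H\"older in $(\bx,x)$, at distances at most $1$, with the same bound. This is true for $j=\nu-1$. As $s$ increases, $\pi_j(s,\bx,x)$ is extended by a constant. So (H1) and (H2) allow us to apply Lemma \ref{cauchy} for each $\bx$, which gives $v_j$ and the two bounds.

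Let $\sigma=|(\bx,x)-(\bar\bx,\bar x)|\le1$. Apply Lemma \ref{bsde} on $[s,t_{j+1}]$ to $Jv_j(q,x+X(q);\bx)$ and $Jv_j(q,\bar x+X(q);\bar\bx)$. By (H2),
\[
|R(q)|\le C_\tau W(\bx,x)e^{kX^*(T)}(t_{j+1}-q)^{\beta/2-1}\sigma^\beta .
\]
Hence $|v_j(s,x;\bx)-v_j(s,\bar x;\bar\bx)|\le C_\tau W(\bx,x)\sigma^\beta$. This continues the induction and gives joint continuity of $v_j$. Joint continuity of $Jv_j$ follows from the local H\"older bound in Lemma \ref{interior}.
\end{proof}

For $s\in[t_j,t_{j+1}]$ define $v^\tau(\gamma_s)=v_j(s,\gamma(s);\gamma(t_1),\dots,\gamma(t_j))$. For $s\in[t_j,t_{j+1})$ define $Jv^\tau$ in the same way from $Jv_j$, and put
\[
N_\tau(s)=\sup_{\bx,x}\frac{|Jv_j(s,x;\bx)|}{W(\bx,x)},\qquad A_\tau(t)=1+\int_t^TN_\tau(s)\,ds<\infty .
\]

\begin{proposition}\label{stab}
We have $|v^\tau|\le CW$. For two sampling maps and $\gamma_t,\bar\gamma_t\in\Lambda_t$, $t<T$,
\begin{equation}\label{stabeq}
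|v^\tau(\gamma_t)-v^{\bar\tau}(\bar\gamma_t)|\le CA_\tau(t)\,\bar W\sup_{\PP\in\mathcal P_t}\ \sup_{t\le s\le T}\big\|\rho(X_s^{\gamma_t}\circ\tau,X_s^{\bar\gamma_t}\circ\bar\tau)\big\|_4 .
\end{equation}
\end{proposition}

\begin{proof}
By the classical It\^o formula, $\xi(s)=Jv^\tau(X_s^{\gamma_t})$ is an It\^o triple with generator $F(X_s^{\gamma_t}\circ\tau,\xi(s))$. The first bound follows from Lemma \ref{bsde} by comparison with the zero triple. For the second, take $G=F(X_s^{\bar\gamma_t}\circ\bar\tau,\cdot)$. Then
\[
|R(s)|\le(1+N_\tau(s))\,\bar We^{kX^*(T)}\rho(X_s^{\gamma_t}\circ\tau,X_s^{\bar\gamma_t}\circ\bar\tau).
\]
The terminal values obey the same bound without the factor $1+N_\tau$. Conclude by H\"older's inequality and \eqref{mom}.
\end{proof}

Note that \eqref{stabeq} involves $A_\tau$ but not $A_{\bar\tau}$. We now take $h=T/n$ and $\tau_n(q)=\min(T,h\lfloor q/h\rfloor+h)$, and write $v^n,N_n,A_n$ for the corresponding objects. Let $I_n(t,r)=\{q:t\le\tau_n(q)<t+r^2\}$.

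\begin{lemma}\label{grid}
{\rm(i)} There are Borel functions $\kappa_n\ge0$ on $[0,T)\times(0,1/2]$ such that
\[
\rho(\gamma_s,\bar\gamma_s)\le(1+\|\gamma_s-\bar\gamma_s\|/r)\,\kappa_n(t,r)
\]
whenever the paths agree outside $I_n(t,r)\cap[0,s)$. They satisfy $\kappa_n(t,r)=\kappa(t-h,2r)$ for $r^2\ge h$, and
\begin{equation}\label{avg}
\int_0^T\!\!\int_0^{1/2}\kappa_n(t,r)r^{-3}\,dr\,dt\le C .
\end{equation}
{\rm(ii)} Fix $\gamma_t\in\Lambda^\circ$. As $n,n'\to\infty$, uniformly in $s\in[t,T]$ and $\PP\in\mathcal P_t$,
\[
\|\rho(X_s^{\gamma_t}\circ\tau_n,X_s^{\gamma_t}\circ\tau_{n'})\|_4\to0,\qquad \rho(\gamma_{t,s}\circ\tau_n,\gamma_{t,s})\to0 .
\]
\end{lemma}

\begin{proof}
(i) If $r^2\ge h$, then $I_n(t,r)\subset[t-h,t-h+4r^2)$, and we use \eqref{chain} with $2r$. This range contributes at most $4\int_{-1}^T\delta(t,1)dt$ to \eqref{avg}.

Let $r^2<h$. If $[t,t+r^2)$ contains no point $ih$ with $1\le i\le n$, then $I_n(t,r)$ is empty and we put $\kappa_n(t,r)=0$. Otherwise it contains exactly one, and $I_n(t,r)\cap[0,s)\subset[(i-1)h,ih)$. Cover this interval by intervals of length $r^2$ with left endpoints in $\sigma+r^2\mathbb Z$, apply \eqref{chain}, and average over $\sigma\in[0,r^2)$. This gives the required bound with
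\[
\kappa_n(t,r)=r^{-2}\int_{(i-1)h-r^2}^{ih}\kappa(t',r)\,dt' .
\]
Each $i$ occurs for a set of $t$ of measure at most $r^2$. Hence $\int_0^T\kappa_n(t,r)dt\le2\int_{-1}^T\kappa(t',r)dt'$, and \eqref{avg} follows.

(ii) Given $\eps>0$, choose $0=s_0<\dots<s_l=t$ so that $\gamma$ oscillates by at most $\eps$ on each $[s_{i-1},s_i)$. Let $h=T/\min(n,n')$. The two sampled paths differ by at most $\eps+\osc_hX$ outside $\bigcup_i[s_i-h,s_i)$, and by at most $2\|\gamma_t\|+\osc_hX$ everywhere. By (H2) and \eqref{chain},
\[
\rho\le L(\eps+\osc_hX)^\beta+l\Big(1+\frac{2\|\gamma_t\|+\osc_hX}{\sqrt h}\Big)\sup_{t'\le t}\kappa(t',\sqrt h).
\]
The last supremum is at most $Ch\,\delta^*(t,2\sqrt h)$. Let $h\to0$ and then $\eps\to0$. The second assertion is proved in the same way, with $X=0$ and the identity in place of $\tau_{n'}$.
\end{proof}

\subsection{A uniform bound for the Hessian}

For $\gamma_t\in\Lambda^\circ$ and $r^2\le T-t$, define the cylinder of paths
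\[
\mathcal Q_r(\gamma_t)=\{\eta_s:\ t\le s<t+r^2,\ \ \eta=\gamma\text{ on }[0,t),\ \ |\eta-\gamma(t)|<r\text{ on }[t,s]\}.
\]
Fix $\ell\in(0,1/4]$ with $C_0\ell^\theta\le1/2$, where $C_0$ and $\theta$ come from Lemma \ref{interior}.

\begin{proposition}\label{hess}
$A_n(0)\le C$ for all $n$.
\end{proposition}

\begin{proof}
Fix $n$ and $\gamma_t\in\Lambda^\circ$. Write $x_0=\gamma(t)$, $W=W(\gamma_t)$, $A=A_n(t)$, $Q_r=Q_r(t,x_0)$, and
\[
r_j=\ell^j\sqrt{T-t},\qquad e_0=r_0^{\beta-2},\qquad e_j=\int_{r_j}^{2r_j}\kappa_n(t,r)r^{-3}dr\quad(j\ge1).
\]

\emph{Step 1: postponing the sampling.} Let $\tau_{n,j}$ equal $t+r_j^2$ on $I_n(t,r_j)$ and $\tau_n$ elsewhere. This sampling map has no value in $[t,t+r_j^2)$. Hence
\[
v^{\tau_{n,j}}(\eta_s)=w_j(s,\eta(s))\qquad\text{for }\eta_s\in\mathcal Q_{r_j}(\gamma_t),
\]
where $w_j$ solves \eqref{markov} in $Q_{r_j}$. The operator is $H(s,x,\cdot)=F(\pi(s,x),\cdot)$, where $\pi(s,x)\in\Lambda_s$ equals $\gamma\circ\tau_n$ on $\{\tau_n<t\}$ and $x$ elsewhere. It does not depend on $j$, and it is of class $\mathcal H(K)$ with $K=CW$. We claim that
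\begin{equation}\label{freeze}
|v^n(\eta_s)-w_j(s,\eta(s))|\le CAW\,e_jr_j^2\qquad\text{for }\eta_s\in\mathcal Q_{r_j}(\gamma_t).
\end{equation}
For $s'\ge s$, the paths $X_{s'}^{\eta_s}\circ\tau_n$ and $X_{s'}^{\eta_s}\circ\tau_{n,j}$ agree outside $I_n(t,r_j)\cap[0,s')$. On that set both are values of $X^{\eta_s}$ at times in $[t,t+r_j^2]$. So they differ by at most $2r_j+2X^*(t+r_j^2)$, whose $L^4$ norm is at most $Cr_j$. For $j=0$, \eqref{freeze} now follows from \eqref{stabeq} and (H2). For $j\ge1$, \eqref{stabeq} and Lemma \ref{grid}(i) bound the left side by $CAW\kappa_n(t,r)$ for every $r\in[r_j,2r_j]$. Averaging in $r$ proves the claim.

\emph{Step 2: iteration.} Put $\xi_{-1}=(w_0(T,x_0),0,0)$, and for $j\ge0$
\[
\xi_j=Jw_j(t,x_0),\qquad E_j=r_j^{-2}\sup_{Q_{r_j}}|w_j-P_{\xi_{j-1}}|+r_j^\beta(K+|\xi_{j-1}|).
\]
The function $w_0$ solves the last of the problems \eqref{sampled} for $\tau_{n,0}$, whose terminal value is given by $\Phi$. So \eqref{cauchyb} holds for it with constants independent of the sampling map, and $|\xi_{-1}|+E_0\le CWe_0$.

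Every point of $Q_{r_{j+1}}$ is the endpoint of a path in $\mathcal Q_{r_{j+1}}(\gamma_t)$. Thus \eqref{freeze} gives $|w_{j+1}-w_j|\le CAW(e_j+e_{j+1})r_{j+1}^2$ there. Together with \eqref{flat} and the choice of $\ell$, this yields
\begin{equation}\label{rec}
|\xi_j-\xi_{j-1}|_{r_j}\le C_0E_j,\qquad E_{j+1}\le\tfrac12E_j+CAW(e_j+e_{j+1})+r_{j+1}^\beta(K+|\xi_j|).
\end{equation}
Let $S_j=|\xi_{j-1}|+2C_0E_j$. Then $|\xi_j|\le S_j$ and
\[
S_{j+1}\le(1+2C_0r_{j+1}^\beta)S_j+CAW(e_j+e_{j+1}+r_{j+1}^\beta).
\]
Since $\sum_jr_j^\beta\le C$ and $e_0\ge1$, we obtain
\begin{equation}\label{sum}
\sup_j|\xi_j|\le CAW\sum_{j\ge0}e_j .
\end{equation}

\emph{Step 3: closing the estimate.} If $t$ is not a multiple of $h$, then $\tau_{n,j}=\tau_n$ for large $j$, and so $\xi_j=Jv^n(\gamma_t)$. Any $(\bx,x)$ is realized by a step path $\gamma_t$ with $W(\gamma_t)=W(\bx,x)$. Therefore, for almost every $t$,
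\[
-A_n'(t)=N_n(t)\le CA_n(t)\Big((T-t)^{\beta/2-1}+\int_0^{1/2}\kappa_n(t,r)r^{-3}dr\Big).
\]
By \eqref{avg}, the bracket has integral at most $C$. Since $A_n$ is finite and $A_n(T)=1$, Gronwall's inequality completes the proof.
\end{proof}

\subsection{Path regularity of the limit}

By Propositions \ref{stab} and \ref{hess} and Lemma \ref{grid}(ii), $v^n(\gamma_t)$ is a Cauchy sequence for each $\gamma_t\in\Lambda^\circ$. We define
\begin{equation}\label{defu}
u=\lim_{n\to\infty}v^n\ \text{ on }\Lambda^\circ,\qquad u=\Phi\ \text{ on }\Lambda_T .
\end{equation}

\begin{proposition}\label{cont}
We have $|u|\le CW$ and
\begin{equation}\label{holder}
|u(\gamma_t)-u(\bar\gamma_{\bar t})|\le C\big(W(\gamma_t)+W(\bar\gamma_{\bar t})\big)\big(\|\gamma_{t,T}-\bar\gamma_{\bar t,T}\|^\beta+|t-\bar t|^{\beta/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
For $t=\bar t$ the bounds hold for $v^n$ by Proposition \ref{stab} and (H2), and hence for $u$. For $t<s$, apply Lemma \ref{bsde} on $[t,s]$ to the constant triple $(v^n(\gamma_{t,s}),0,0)$ and to $Jv^n(X^{\gamma_t}_\cdot)$. The remainder is at most $CW(\gamma_t)e^{kX^*(s)}$. The terminal values differ by at most $CW(\gamma_t)e^{kX^*(s)}X^*(s)^\beta$. So $|v^n(\gamma_t)-v^n(\gamma_{t,s})|\le CW(\gamma_t)(s-t)^{\beta/2}$. Now let $n\to\infty$. For $s=T$, note that $v^n(\gamma_{t,T})=\Phi(\gamma_{t,T}\circ\tau_n)\to\Phi(\gamma_{t,T})$ by Lemma \ref{grid}(ii).
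\end{proof}

In the next statement $P_\xi$ is the function \eqref{poly} with vertex $(t,\gamma(t))$ and with $H(s,x_0,\cdot)$ replaced by $F(\gamma_{t,s},\cdot)$.

\begin{proposition}\label{expand}
For every $\gamma_t\in\Lambda^\circ$ there is $\xi=\xi(\gamma_t)\in\mathbb J$ such that
\begin{gather}
|\xi|\le M:=CW(\gamma_t)\big((T-t)^{\beta/2-1}+\delta^*(t,1)\big),\label{bound}\\
|u(\eta_s)-P_\xi(s,\eta(s))|\le\eps(r)\,r^2\qquad\text{for }\eta_s\in\mathcal Q_r(\gamma_t).\label{taylor}
\end{gather}
Here $\eps(r)\to0$ as $r\to0$, uniformly on each set $\{t\le T',\ \|\gamma_t\|\le R\}$ with $T'<T$.
\end{proposition}

\begin{proof}
We let $n\to\infty$ in the proof of Proposition \ref{hess}, where now $A\le C$. For fixed $j\ge1$ and $h\le r_j^2$,
\[
e_j=4\int_{2r_j}^{4r_j}\kappa(t-h,r)r^{-3}dr .
\]
By this and \eqref{rec}, each of $e_j,\xi_j,E_j$ is bounded in $n$. Pass to a subsequence along which they all converge, and keep the same names for the limits. The limits satisfy \eqref{rec}, hence \eqref{sum}, and
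\[
\sum_{i\ge j}e_i\le4\delta^*(t,4r_j)\qquad(j\ge1).
\]
In particular $|\xi_j|\le M$.

On the axis, $H(s,x_0,\cdot)=F(\gamma_{t,s}\circ\tau_n,\cdot)$. By Lemma \ref{grid}(ii) this converges to $F(\gamma_{t,s},\cdot)$, uniformly in $s$ and on bounded subsets of $\mathbb J$. So the functions \eqref{poly} converge too. From \eqref{freeze} and the definition of $E_j$ we get
\begin{equation}\label{last}
|u(\eta_s)-P_{\xi_{j-1}}(s,\eta(s))|\le(E_j+CWe_j)\,r_j^2\qquad\text{on }\mathcal Q_{r_j}(\gamma_t).
\end{equation}
Let $\Sigma_j=\sum_{i\ge j}E_i$. Summing \eqref{rec} gives $\Sigma_0\le CM$ and
\[
\Sigma_{j+1}\le\tfrac12\Sigma_j+CW\delta^*(t,4\ell^j)+CM\ell^{j\beta}\qquad(j\ge1).
\]
By (H3), $\Sigma_j$ and $e_j$ tend to $0$, uniformly on the stated sets. Hence $\xi_j$ converges to some $\xi$, and $|\xi-\xi_{j-1}|_{r_j}\le C_0\Sigma_j$. For $r_{j+1}<r\le r_j$, \eqref{last} and \eqref{polyb} give \eqref{taylor} with $\eps(r)=C(\Sigma_j+We_j)$.
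\end{proof}

\section{Classical solutions and the Feynman--Kac formula}

We begin with uniqueness and the probabilistic representation.

\begin{theorem}\label{unique}
Under {\rm(H1)}, {\rm(PDE)} has at most one classical solution $u$. If moreover $F=\frac12\tr\Gamma+f(\gamma_t,y,z)$, then $(Y(s),Z(s))=(u(B_s^{\gamma_t}),D_xu(B_s^{\gamma_t}))$ is the unique square integrable solution of
\[
Y(s)=\Phi(B^{\gamma_t})+\int_s^Tf(B_q^{\gamma_t},Y(q),Z(q))\,dq-\int_s^TZ(q)\,dB(q),\qquad t\le s\le T .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{ito}, $\xi(s)=Ju(X_s^{\gamma_t})$ is an It\^o triple with generator $F(X_s^{\gamma_t},\xi(s))$. Lemma \ref{bsde} with $R=0$ gives uniqueness. In the semilinear case, under Wiener measure, $dY=-f\,ds+Z\,dB$ on $[t,T)$. Also $\sup|Y|$ is square integrable. It\^o's formula for $|Y|^2$ and localization then give $\E\int_t^T|Z|^2ds<\infty$. So the equation extends to $T$, and its solution is unique by \cite{PP90}.
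\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Under {\rm(H1)--(H3)}, the function $u$ in \eqref{defu} is the unique classical solution of {\rm(PDE)}. It satisfies \eqref{holder}, and for $t<T$
\[
|D_tu(\gamma_t)|+|Ju(\gamma_t)|\le Ce^{k\|\gamma_t\|}\big((T-t)^{\beta/2-1}+\delta^*(t,1)\big).
\]
\end{theorem}

\begin{proof}
Write $\xi(\gamma_t)=(y,z,\Gamma)$ in Proposition \ref{expand}. Taking $\eta_s=\gamma_t^x$ and $\eta_s=\gamma_{t,s}$ in \eqref{taylor}, we find $y=u(\gamma_t)$ and
\begin{equation}\label{peano}
u(\gamma_t^x)=y+zx+\tfrac12\Gamma[x]+o(|x|^2),\qquad u(\gamma_{t,s})=\psi(s)+o(s-t).
\end{equation}
Hence $D_xu(\gamma_t)=z$ and $D_tu(\gamma_t)=\psi'(t)=-F(\gamma_t,\xi(\gamma_t))$.

The first expansion is locally uniform in the path. Use it at $\gamma_t$ with increment $x+x'$ and at $\gamma_t^x$ with increment $x'$, where $|x'|\le|x|$. The two quadratic polynomials in $x'$ differ by $o(|x|^2)$. Their linear terms give $D_xu(\gamma_t^x)=z+\Gamma x+o(|x|)$. So $D_{xx}u(\gamma_t)=\Gamma$, that is, $\xi=Ju$, and the equation holds.

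It remains to prove that $\xi$ is continuous. Let $\gamma_t,\bar\gamma_{\bar t}$ belong to $\{t\le T',\|\gamma_t\|\le R\}$, and put $\sigma=d_\infty(\gamma_t,\bar\gamma_{\bar t})$. Let $r^2\le T-T'$ and $t\le\bar t\le s:=t+r^2/2$. For $|x|<r$, the paths $(\gamma_{t,s})^x\in\mathcal Q_r(\gamma_t)$ and $(\bar\gamma_{\bar t,s})^x\in\mathcal Q_r(\bar\gamma_{\bar t})$ are at distance at most $\sigma$. By \eqref{taylor} and \eqref{holder}, the two associated quadratic polynomials in $x$ differ by at most $2\eps(r)r^2+C_R\sigma^\beta$. Therefore
\[
r|z-\bar z|+r^2|\Gamma-\bar\Gamma|\le C\eps(r)r^2+C_R\sigma^\beta .
\]
Let $\sigma\to0$ and then $r\to0$. This shows that $Ju$ is continuous on $\Lambda^\circ$, and so is $D_tu$ by the equation. The estimate is \eqref{bound}, and uniqueness is Theorem \ref{unique}.
\end{proof}

\begin{remark}
The hypotheses of \cite{PW} imply (H1)--(H3), the constants for $f$ being uniform in $(t,y,z)$ as in the estimates there. Let $\Phi'_a$ be the derivative of $\Phi$ in the direction $1_{[a,T]}$. In \cite{PW} it is Lipschitz in $a$ and in the path, with polynomial weight. So the derivative in the direction $1_{[a,b)}$, which is $\Phi'_a-\Phi'_b$, is at most $CW|b-a|$. Approximation by step functions gives
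\[
|\Phi(\gamma)-\Phi(\bar\gamma)|\le C\bar W\big(\|\gamma-\bar\gamma\|_{L^1}+|\gamma(T)-\bar\gamma(T)|\big),
\]
and likewise for $f$. Thus $\kappa(t,r)=Cr^3$ is admissible. Theorems \ref{unique} and \ref{main} therefore contain the main theorems of \cite{PW}, except for the behaviour of the derivatives at $t=T$, which depends on the smoothness of $\Phi$.
\end{remark}

We turn to sharpness. The counterexamples concern the heat equation $F=\frac12\Gamma$ with $d=m=1$; in higher dimensions one uses the first coordinate. By Theorem \ref{unique}, a classical solution must then be $u(\gamma_t)=\E\Phi(B^{\gamma_t})$. We denote by $0_t$ the zero path.

\begin{theorem}\label{sharpLp}
Let $1\le p\le\infty$, and let $\varpi\not\equiv0$ be continuous, concave and nondecreasing on $[0,\infty)$ with $\varpi(0)=0$. Consider the data that satisfy {\rm(H1)}, \eqref{time} and
\[
\rho(\gamma_s,\bar\gamma_s)\le L|\gamma(s)-\bar\gamma(s)|^\beta+L\varpi\big(\|\gamma_s-\bar\gamma_s\|_{L^p(0,s)}\big).
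\]
All of them give classical solutions if and only if
\begin{equation}\label{diniLp}
\int_0^1\varpi(r^{1+2/p})\,r^{-3}\,dr<\infty .
\end{equation}
If \eqref{diniLp} fails, the heat equation has no classical solution for some bounded $\Phi$ in this class that is also Lipschitz for the uniform norm.
\end{theorem}

\begin{proof}
Under \eqref{diniLp}, (H3) holds with $\kappa(t,r)=L\varpi(r^{1+2/p})$. Also $\varpi(r^3)\le\varpi(r^{1+2/p})\le Cr^2$ for $r\le1/2$, so (H2) holds with exponent $\min(\beta,2/3)$. Theorem \ref{main} applies.

Assume that \eqref{diniLp} fails, and fix any $t_0<T$. Let $r_j=2^{-j}\min(1,\sqrt{T-t_0})$, and let $\langle\gamma\rangle_j$ be the mean of $\gamma$ over $I_j=[t_0+r_j^2/4,t_0+r_j^2)$. For $a_j\in[0,1]$ put
\[
\Phi(\gamma)=\sum_{j\ge1}a_jr_j^2\big(1-\cos(\langle\gamma\rangle_j/r_j)\big).
\]
This is bounded and Lipschitz for the uniform norm. For Brownian motion started from $0_{t_0}^x$, the variable $\langle B\rangle_j/r_j$ is Gaussian with mean $x/r_j$ and a variance $\sigma^2$ independent of $j$. Hence
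\[
u(0_{t_0}^x)-u(0_{t_0})=e^{-\sigma^2/2}\sum_ja_jr_j^2\big(1-\cos(x/r_j)\big).
\]
If $\sum a_j=\infty$, Fatou's lemma shows that this even function, divided by $x^2$, tends to $\infty$ as $x\to0$. Then $D_{xx}u(0_{t_0})$ does not exist.

It remains to choose the $a_j$ so that a multiple of $\Phi$ has the required modulus. With $\epsilon_j=r_j^{1+2/p}$, H\"older's inequality gives
\begin{equation}\label{mod}
|\Phi(\gamma)-\Phi(\bar\gamma)|\le2\sum_ja_jr_j^2\min\big(1,\|\gamma-\bar\gamma\|_{L^p(I_j)}/\epsilon_j\big).
\end{equation}
If $p\ge2$, take $a_j=1/j$. By \eqref{mod} for the exponent $2$ and the Cauchy--Schwarz inequality, $\Phi$ is Lipschitz in $L^2$, hence in $L^p$. This suffices, because $\Phi$ is bounded and $\varpi(s)\ge\varpi(1)\min(1,s)$.

If $p<2$, put $\alpha=2p/(p+2)<1$, so that $r_j^2=\epsilon_j^\alpha$. Let $c_j=\varpi'(\epsilon_j)-\varpi'(\epsilon_{j-1})\ge0$, where $\varpi'$ is the right derivative. Comparing derivatives in $s$ gives
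\[
\sum_{j\ge1}c_j\min(\epsilon_j,s)\le\varpi(s)\le\varpi'(\epsilon_0)s+\sum_{j\ge1}c_j\min(\epsilon_{j-1},s).
\]
Take $a_j=\min(1,c_j\epsilon_j^{1-\alpha})$. By the first inequality, \eqref{mod} is at most $2\varpi(\|\gamma-\bar\gamma\|_{L^p})$. The failure of \eqref{diniLp} means that $\int_0^1\varpi(s)s^{-1-\alpha}ds=\infty$. Since $\int_0^\infty\min(\epsilon,s)s^{-1-\alpha}ds=\epsilon^{1-\alpha}/(\alpha(1-\alpha))$, the second inequality forces $\sum c_j\epsilon_j^{1-\alpha}=\infty$. Hence $\sum a_j=\infty$.
\end{proof}

\begin{remark}
For $\varpi(s)=s^\alpha$, condition \eqref{diniLp} reads $\alpha(1+2/p)>2$. The case $p=1$ also shows that \eqref{dini} itself cannot be weakened. In view of \eqref{chain}, the natural moduli $\kappa$ are nondecreasing, with $\kappa(0+)=0$ and $r^{-3}\kappa(r)$ nonincreasing. Such a $\kappa$ is within a factor $2$ of $\varpi(r^3)$, where $\varpi$ is the least concave majorant of $s\mapsto\kappa(s^{1/3})$. So each of them that violates \eqref{dini} admits a counterexample.
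\end{remark}

\begin{theorem}\label{sharpmu}
Let $\mu$ be a finite measure on $[0,T)$. Consider the data that satisfy {\rm(H1)}, \eqref{time} and
\[
\rho(\gamma_s,\bar\gamma_s)\le L|\gamma(s)-\bar\gamma(s)|^\beta+L\int_{[0,s)}|\gamma-\bar\gamma|\,d\mu .
\]
All of them give classical solutions if and only if $U(t)=\int_{[t,T)}(s-t)^{-1/2}\mu(ds)$ is finite and continuous on $[0,T)$.
\end{theorem}

\begin{proof}
Assumption (H2) holds, and we take $\kappa(t,r)=Lr\mu([t,t+r^2))$. By Fubini's theorem, $\int_0^TU\,dt\le2\sqrt T\mu([0,T))$ and
\[
\delta(t,\eps)=L\big(U(t)-U_\eps(t)\big),\qquad U_\eps(t)=\int_{[t,T)}\min\big((s-t)^{-1/2},\eps^{-1}\big)\mu(ds).
\]
If $U$ is finite, $\mu$ has no atoms and $U_\eps$ is continuous. If $U$ is also continuous, Dini's theorem shows that $U_\eps\uparrow U$ locally uniformly on $[0,T)$. So (H3) holds and Theorem \ref{main} applies.

Conversely, take $\Phi(\gamma)=\int|\gamma|\,d\mu$, multiplied by a small constant if necessary; we omit the constant. Then
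\[
u(0_t^x)-u(0_t)=\int_{[t,T)}\big(\E|x+B(s-t)|-\E|B(s-t)|\big)\mu(ds).
\]
For $s>t$, the second derivative of the integrand in $x$ is twice the density of $B(s-t)$. So the integrand divided by $x^2$ increases to $(2\pi(s-t))^{-1/2}$ as $|x|\downarrow0$, and this remains true for $s=t$. If $u$ is a classical solution, monotone convergence gives $D_{xx}u(0_t)=\sqrt{2/\pi}\,U(t)$. Hence $U$ is finite and continuous.
\end{proof}

The last example shows that, for fully nonlinear equations, smoothness of the data is no substitute for (H3).

\begin{example}\label{Gex}
Let $T=2$, $d=m=1$ and $F=G(\Gamma)=\Gamma+\frac12|\Gamma|$. This is the $G$-heat equation with variance in $[1,3]$. Put
\[
I(\gamma_t)=\int_0^1\frac{\gamma(s\wedge t)}{2\sqrt{1-s}}\,ds,\qquad S(\gamma_t)=\gamma(t)-\int_1^2\gamma(s\wedge t)\,ds,\qquad \Phi=IS^2 .
\]
Thus $\Phi$ is a cubic polynomial, continuous for the norm $|\gamma(2)|+\|\gamma\|_{L^p}$ for every $p>2$. We have $D_tI=D_tS=0$, $D_xI=\sqrt{(1-t)^+}$ and $D_xS=(t-1)^+$. With $\mathcal N$ a standard Gaussian variable, define
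\[
u(\gamma_t)=\begin{cases}IS^2+\frac23\big(1-(t-1)^3\big)G(I),&1\le t\le2,\\[3pt]
\frac23\,\E\,G\big(I+\sqrt{3/2}\,(1-t)\mathcal N\big),&0\le t<1.\end{cases}
\]
This function is continuous. It solves the equation on $[1,2)$ by direct computation. It also solves it on $[0,1)$, where it is convex in $I$ and so $G(D_{xx}u)=\frac32D_{xx}u$. Hence $Ju(X_\cdot^{\gamma_t})$ is an It\^o triple, and by Lemma \ref{bsde} any classical solution equals $u$. However,
\[
D_{xx}u(0_t)=\frac2{3\sqrt{3\pi}}\quad\text{for }t<1,\qquad D_{xx}u(0_1)=0 .
\]
So there is no classical solution. For the heat equation, the same $\Phi$ has the classical solution $IS^2+\frac13\big(1-((t-1)^+)^3\big)I$.
\end{example}

\end{document}
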